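\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\M}{{\bf M}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ho}{{\mathbb H}^3}
\newcommand{\PSLR}{{\bf PSL}(2,\mathbb R)}
\newcommand{\PSLC}{{\bf PSL}(2,\mathbb C)}
\newcommand{\Su}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\gen}{{\bf g}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\Geo}{\mathrm{geo}}
\newcommand{\muL}{\mu_{\mathcal L}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\from}{\colon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Scarring of random surfaces]{Short proofs of the scarring theorems for random surfaces in a closed hyperbolic three manifold}
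\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn, Markovi\'c and Smilga proved two theorems about random nearly geodesic minimal surfaces in a closed hyperbolic 3-manifold. If the surfaces are counted by area, every limiting measure has a definite Liouville part. If they are counted by genus, and there is a totally geodesic surface, every limiting measure is carried by the totally geodesic surfaces. We give short proofs of both theorems. The first uses one integration by parts, and the second an entropy bound for the rounded normal vectors of a surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M=\Gamma\backslash\Ho$ be a closed hyperbolic 3-manifold, where $\Gamma<\PSLC$. We first recall the two models of a random surface considered by Kahn, Markovi\'c and Smilga \cite{kms}.

\begin{definition}
For $\epsilon>0$, let $\Su_\epsilon$ consist of the conjugacy classes of quasifuchsian closed surface subgroups of $\Gamma$ which have a $(1+\epsilon)$-quasicircle as limit set. The genus of $\Sigma\in\Su_\epsilon$ is written $\gen(\Sigma)$.
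\end{definition}

For small $\epsilon$, each $\Sigma\in\Su_\epsilon$ is represented by a unique immersed minimal surface $f\from S\to\M$ (Uhlenbeck \cite{uhlenbeck}, Seppi \cite{seppi}). Write $\Area(\Sigma)$ for its area, and put
$$
\Su^\Top_\epsilon(g)=\{\Sigma\in\Su_\epsilon:\gen(\Sigma)\le g\},\qquad
\Su^\Geo_\epsilon(T)=\{\Sigma\in\Su_\epsilon:\Area(\Sigma)\le T\}.
$$
Counting by genus goes back to Masters \cite{masters} and Kahn--Markovi\'c \cite{km}. Counting by area goes back to Calegari--Marques--Neves \cite{cmn}; see also Labourie \cite{labourie}.

\subsection{Invariant limiting measures}
Let $\G_2(\M)$ be the bundle of tangent 2-planes of $\M$. The map sending a point of $S$ to its tangent plane is also written $f\from S\to\G_2(\M)$. Give $S$ the hyperbolic metric in the conformal class induced by $f$, let $m_S$ be its normalised area measure, and set $\mu(\Sigma)=f_*m_S$.

\begin{definition}
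Average $\mu(\Sigma)$ over $\Su^\Top_\epsilon(g)$. Take a weak limit along a sequence $g\to\infty$, and then a weak limit of such limits along a sequence $\epsilon\to0$. Any measure $\mu^\Top$ obtained in this way is a topological limiting measure. Using $\Su^\Geo_\epsilon(T)$ and $T\to\infty$ instead gives the geometrical limiting measures $\mu^\Geo$.
\end{definition}

By Ratner's theorem, a limiting measure $\mu$ is the sum of a multiple $\muL$ of the Liouville measure and a measure carried by the closed totally geodesic surfaces (Proposition \ref{prop-ratner}). It is \emph{totally scarring} if $\muL=0$. Al Assal \cite{assal} showed that every probability measure of this form is a limit of some sequence of nearly geodesic surfaces. The question is which ones are typical.

\subsection{The main results}
We reprove the two main theorems of \cite{kms}.

\begin{theorem}\label{thm-geo}
There is $q>0$ such that $|\mu^\Geo_{\mathcal L}|>q$ for every geometrical limiting measure $\mu^\Geo$.
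\end{theorem}

\begin{theorem}\label{thm-top}
Suppose that $\M$ contains a closed totally geodesic surface. Then all topological limiting measures are totally scarring.
\end{theorem}

The proofs use no statement from \cite{kms}. They rely on the same major external results as that paper, namely those of Uhlenbeck, Seppi, Ratner, Kahn--Markovi\'c, M\"uller--Puchta and Rao. We state each of them before using it.

\subsection{The totally geodesic locus}
The tangent lifts of geodesic planes foliate $\G_2(\M)$, and the compact leaves correspond to the closed totally geodesic surfaces. Let $\HH$ be the union of the compact leaves, and $\HH_h$ the union of those of area at most $h$. Our proof of Theorem \ref{thm-top} gives, for large $h$,
\begin{equation}\label{eq-tail}
\mu^\Top(\HH_h)\ge 1-\frac{C(\M)}{\log h}.
\end{equation}
This estimate is announced in a remark in \cite{kms}.

\subsection{Outline of the proof of Theorem \ref{thm-geo}}
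The plan is that of \cite{kms}. Let $\pm\lambda$ be the principal curvatures of the minimal surface. On a typical surface the mean of $\lambda^2$ is at least a constant times $\epsilon^2$. On any surface it is at most a constant times $\epsilon^2$ times the proportion of area lying away from $\HH_h$.

For the first statement we repeat the argument of \cite{kms}, with Uhlenbeck's family of minimal surfaces in place of their bent and bevelled model. For the second we have a new argument. If $w$ is essentially the squared distance to $\HH_h$, then near $\HH_h$ the function $\log(w+C\epsilon^2)$ has bounded gradient, and its Laplacian is at least $c\lambda^2/\epsilon^2$. Integrating by parts once gives the bound. This replaces the smoothing and isoperimetric lemmas, rigid subsurfaces, and local elliptic estimates of \cite{kms}. The test function is in the spirit of the Margulis functions of homogeneous dynamics; compare \cite{mo}.

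\subsection{Outline of the proof of Theorem \ref{thm-top}}
Following \cite{km}, we record a surface by a spanning tree of a triangulation and $2g$ further edges. From \cite{kms} we take the idea of giving the vertices labels which locate the tangent plane very precisely in the directions transverse to the foliation. An edge ending at a rare label can then be attached in only a few ways.

Our label is the unit normal vector in Minkowski space, rounded to the lattice $\epsilon\Z^4$. Since $\Gamma$ acts linearly, the label of a vertex leaves boundedly many choices for the label of a neighbour. This replaces the cover by wafer-thin disks in \cite{kms}, and the rescaled metrics used to construct it.

Next we weight each vertex by the logarithm of the inverse frequency of its label, as one does in entropy counts (compare \cite{bowen}). The Gauss--Bonnet formula shows that the $2g$ extra edges automatically carry their share of this weight. So they need not be placed away from $\HH$, and no homology of subsurfaces has to be estimated. We find that surfaces of entropy at least $\kappa$ number roughly $(Ce^{-\kappa}g)^{2g}$ at most. A typical surface therefore has bounded entropy, and bounded entropy forces scarring.

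\subsection{How to read this paper}
Section \ref{sec-prelim} collects known facts. Sections \ref{sec-geo}--\ref{sec-curv} prove Theorem \ref{thm-geo}. Sections \ref{sec-top}--\ref{sec-freq} prove Theorem \ref{thm-top} and are independent of them. In each part the theorem is first deduced from two lemmas.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and conventions}
The letters $C$ and $c$ denote positive constants which depend only on $\M$ and may change from line to line. Numbered constants are fixed. We always take $\epsilon$ below a small universal threshold. We write $|X|$ for the cardinality of a finite set and for the hyperbolic area of a region in $S$.

We use the hyperboloid model $\Ho\subset\R^{3,1}$, with Lorentz form $\pair{\cdot}{\cdot}$, so that $\Gamma$ acts linearly. The Euclidean norm on $\R^4$ is $\|\cdot\|$.

\subsection{Nearly geodesic minimal maps}
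We need two results on minimal surfaces with small curvature.

\begin{theorem}[Uhlenbeck \cite{uhlenbeck}, Epstein \cite{epstein}]\label{thm-ue}
Suppose the universal cover of a closed oriented surface $S$ is minimally immersed in $\Ho$, equivariantly for a representation $\pi_1(S)\to\PSLC$, with $\lambda\le b<1$. Then the representation is quasifuchsian, and its limit set is a $\big(\frac{1+b}{1-b}\big)^2$-quasicircle. In the quotient manifold, $S$ is the only closed minimal surface, and it has least area in its homotopy class.
\end{theorem}

\begin{theorem}[Seppi {\cite[Theorem A]{seppi}}]\label{thm-seppi}
There is a universal $C_0$ such that, for small $\epsilon$, the minimal surface of each $\Sigma\in\Su_\epsilon$ satisfies $\lambda\le C_0\epsilon$.
\end{theorem}

From now on $b=C_0\epsilon\le 1/2$. Let $\rho$ be the hyperbolic metric on $S$ and $\sigma=e^{2\varphi}\rho$ the induced metric, with area forms $d\rho$ and $d\sigma$. The curvature of $\sigma$ is $-1-\lambda^2$, which means that
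$$
\Delta_\rho\varphi=e^{2\varphi}(1+\lambda^2)-1.
$$
Evaluating this at the extrema of $\varphi$, and integrating it over $S$, we get
\begin{gather}
(1+b^2)^{-1}\rho\le\sigma\le\rho,\label{eq-metrics}\\
4\pi(\gen(\Sigma)-1)=\Area(\Sigma)+\int_S\lambda^2\,d\sigma.\label{eq-gb}
\end{gather}
Thus $f\from(S,\rho)\to\M$ is 1-Lipschitz. It is also $\pi_1$-injective, so the injectivity radius of $S$ is at least that of $\M$.

\subsection{Counting surfaces and covers}
The following two counts are known.

\begin{theorem}[Kahn--Markovi\'c {\cite[Theorem 1.1]{km}}]\label{thm-km}
There is $\alpha=\alpha(\M)$ such that, for large $g$, the group $\Gamma$ has at most $(\alpha g)^{2g}$ conjugacy classes of surface subgroups of genus at most $g$.
\end{theorem}

\begin{theorem}[M\"uller--Puchta \cite{mp}]\label{thm-mp}
The number of index $n$ subgroups of the closed orientable surface group of genus $g_0\ge2$ is asymptotic to $2n\,(n!)^{2g_0-2}$.
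\end{theorem}

A \emph{cover} of $\Sigma_0\in\Su_\epsilon$ is the $\Gamma$-conjugacy class of a finite index subgroup of a representative of $\Sigma_0$. It lies in $\Su_\epsilon$, and it has the same ratio $\Area/(\gen-1)$ as $\Sigma_0$.

\begin{proposition}\label{prop-covers}
Let $\Sigma_0\in\Su_\epsilon$ have genus $g_0$, and put $\beta=1/(3g_0)$. For all large real $g$, there are at least $(\beta g)^{2g}$ covers of $\Sigma_0$ of genus at most $g$.
\end{proposition}

\begin{proof}
Let $\Lambda$ represent $\Sigma_0$, and let $\Lambda'$ be the stabiliser in $\Gamma$ of its limit set. Both groups act properly and cocompactly on the convex hull of that set, so $k=[\Lambda':\Lambda]$ is finite. An element of $\Gamma$ conjugating one index $n$ subgroup of $\Lambda$ to another lies in $\Lambda'$. Hence a conjugacy class contains at most $kn$ such subgroups.

Take $n=\lfloor(g-1)/(g_0-1)\rfloor$. For large $g$, Theorem \ref{thm-mp} shows that the number of covers of genus at most $g$ is at least
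$$
k^{-1}(n!)^{2g_0-2}\ge k^{-1}(n/e)^{2(g-g_0)}\ge(\beta g)^{2g}.\qedhere
$$
\end{proof}

\subsection{Invariant measures and the geodesic locus}
A compact leaf of area at most $h$ is determined by the conjugacy class of a Fuchsian surface subgroup of bounded genus. By Theorem \ref{thm-km}, $\HH_h$ is therefore a finite union of compact leaves. Write $m_Y$ for the normalised area measure on a compact leaf $Y$. The next proposition is standard; see \cite{labourie,assal}.

\begin{proposition}\label{prop-ratner}
Let $\epsilon_k\to0$, and let $\mu_k$ be a convex combination of measures $\mu(\Sigma)$ with $\Sigma\in\Su_{\epsilon_k}$. If $\mu_k\to\mu$, then
$$
\mu=\muL+\sum_Y c_Y\,m_Y,
$$
where $\muL$ is a nonnegative multiple of the Liouville measure, $Y$ runs over the compact leaves, and $c_Y\ge0$.
\end{proposition}

\begin{proof}
Map the unit tangent bundle of $(S,\sigma)$ to the frame bundle $\Gamma\backslash\PSLC$ by completing each vector to an oriented frame whose last vector is the normal to $S$. Push forward the normalised Liouville measure of $S$. The result is invariant under rotations about the normal.

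Along a geodesic of $S$, the frame is parallel in $\M$ up to a derivative of size $O(\epsilon)$. So, over a fixed time, the geodesic flow of $S$ differs from the frame flow by $O(\epsilon)$. Hence a subsequential limit of the lifted combinations is invariant under the frame flow and the rotations, which generate $\PSLR$. By \eqref{eq-metrics} this limit projects to $\mu$.

Ratner's theorem \cite{ratner} says that an ergodic $\PSLR$-invariant probability measure on $\Gamma\backslash\PSLC$ is either the Haar measure or the invariant measure on a closed orbit. The ergodic decomposition completes the proof.
\end{proof}

By a diagonal argument, the proposition applies to all limiting measures. Since $\HH$ is Liouville null, they satisfy
\begin{equation}\label{eq-liouville}
|\muL|=1-\mu(\HH)=1-\lim_{h\to\infty}\mu(\HH_h).
\end{equation}

\section{The main lemmas and the proof of Theorem \ref{thm-geo}}\label{sec-geo}

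The first lemma says that a geometrically random surface is curved, and the second that curvature requires area away from $\HH_h$.

\begin{lemma}\label{lem-lower}
There is a universal $c_1>0$ such that, for each small $\epsilon$, the proportion of $\Sigma\in\Su^\Geo_\epsilon(T)$ satisfying
$$
\int_S\lambda^2\,d\sigma\ge c_1\epsilon^2\Area(\Sigma)
$$
tends to $1$ as $T\to\infty$.
\end{lemma}

\begin{lemma}\label{lem-upper}
There is a universal $C_2$ with the following property. For each $h$ there is a compact set $Z_h\subset\G_2(\M)\setminus\HH_h$ such that, for all small $\epsilon$ and all $\Sigma\in\Su_\epsilon$,
$$
\int_S\lambda^2\,d\sigma\le C_2\epsilon^2\Area(\Sigma)\,\mu(\Sigma)(Z_h).
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-geo}]
By the two lemmas, the proportion of $\Sigma\in\Su^\Geo_\epsilon(T)$ with $\mu(\Sigma)(Z_h)\ge c_1/C_2$ tends to $1$. A lower bound for the mass of a closed set passes to weak limits, so $\mu^\Geo(Z_h)\ge c_1/C_2$. Thus $\mu^\Geo(\HH_h)\le1-c_1/C_2$ for every $h$. By \eqref{eq-liouville}, we can take $q=c_1/(2C_2)$.
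\end{proof}

\section{Genera of geometrically random surfaces}\label{sec-genera}

We prove Lemma \ref{lem-lower} by finding one curved surface and counting its covers, as in \cite{kms}.

\subsection{One curved surface}
Two results allow us to transplant a model surface into $\M$.

\begin{theorem}[Rao {\cite[Theorem 1.1]{rao}}]\label{thm-rao}
For every quasifuchsian group $Q$ of genus two and every $K>1$, some surface subgroup of $\Gamma$ is $K$-quasiconformally conjugate to a finite index subgroup of $Q$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.5 and Corollary B.23]{mcmullen}}]\label{thm-ext}
A $K$-quasiconformal conjugacy between Kleinian groups extends to an equivariant $K^{3/2}$-bilipschitz diffeomorphism of $\Ho$.
\end{theorem}

\begin{proposition}\label{prop-one}
There is a universal $c_1>0$ such that for each small $\epsilon$ some $\Sigma_0\in\Su_\epsilon$ satisfies
$$
4\pi(\gen(\Sigma_0)-1)\ge(1+2c_1\epsilon^2)\Area(\Sigma_0).
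$$
\end{proposition}

\begin{proof}
The model comes from \cite{uhlenbeck}. Fix a hyperbolic surface $(R,\rho)$ of genus two, and a holomorphic quadratic differential $\phi$ on $R$ whose pointwise norm $|\phi|$ has maximum $1$. Consider the equation
$$
\Delta_\rho\varphi=e^{2\varphi}+t^2|\phi|^2e^{-2\varphi}-1.
$$
Its linearisation at $t=0$, $\varphi=0$ is the invertible operator $\Delta_\rho-2$. So for small $t>0$ it has a smooth solution $\varphi_t$, and $\varphi_t\to0$ uniformly as $t\to0$.

The metric $e^{2\varphi_t}\rho$ and the traceless form $t\operatorname{Re}\phi$ satisfy the Gauss and Codazzi equations. They define an equivariant minimal immersion in $\Ho$, with $\lambda=t|\phi|e^{-2\varphi_t}\le2t$. Take $t=\epsilon/20$. By Theorem \ref{thm-ue}, the holonomy group $Q$ is quasifuchsian and its limit set is a $(1+\epsilon/2)$-quasicircle. By Gauss--Bonnet, the area $a$ of the minimal surface satisfies
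$$
4\pi=a+t^2\int_R|\phi|^2e^{-2\varphi_t}\,d\rho\ge(1+3c_1\epsilon^2)\,a
$$
for a universal $c_1>0$.

Choose $K>1$ with $K(1+\epsilon/2)\le1+\epsilon$ and $K^3(1+2c_1\epsilon^2)\le1+3c_1\epsilon^2$. Theorem \ref{thm-rao} gives a subgroup of $\Gamma$ which is $K$-quasiconformally conjugate to a subgroup of some index $n$ in $Q$. Its class $\Sigma_0$ lies in $\Su_\epsilon$ and has genus $n+1$. By Theorem \ref{thm-ext}, $\Sigma_0$ is represented by a surface of area at most $K^3na$. The minimal surface has least area, so
$$
\Area(\Sigma_0)\le K^3na\le\frac{4\pi n}{1+2c_1\epsilon^2}.\qedhere
$$
\end{proof}

\subsection{Proof of Lemma \ref{lem-lower}}
Fix $\epsilon$, take $\Sigma_0$ from Proposition \ref{prop-one}, and put
$$
g=\frac{(1+2c_1\epsilon^2)T}{4\pi},\qquad g'=\frac{(1+c_1\epsilon^2)T}{4\pi}+1.
$$
A cover of $\Sigma_0$ of genus at most $g$ has area at most $T$. Hence $|\Su^\Geo_\epsilon(T)|\ge(\beta g)^{2g}$ for large $T$, by Proposition \ref{prop-covers}.

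If $\Sigma\in\Su^\Geo_\epsilon(T)$ fails the inequality of the lemma, then $\gen(\Sigma)\le g'$ by \eqref{eq-gb}. By Theorem \ref{thm-km}, the proportion of failures is at most $(\alpha g')^{2g'}/(\beta g)^{2g}$. This tends to zero, because $g'/g$ has a limit smaller than $1$. \qed

\section{Curvature near the totally geodesic locus}\label{sec-curv}

\subsection{An auxiliary function}
Let $p\in\R^{3,1}$ be a unit spacelike vector. For a 2-plane $\Pi\subset T_x\Ho$, let $p_\Pi$ be the Lorentz orthogonal projection of $p$ to $\Pi$, and put
$$
w_p(x,\Pi)=\pair xp^2+\pair{p_\Pi}{p_\Pi}.
$$
This smooth function on $\G_2(\Ho)$ depends only on the geodesic plane $p^\perp\cap\Ho$. It vanishes exactly on the tangent lift of that plane.

\begin{proposition}\label{prop-log}
Take a minimal surface in $\Ho$ with $\lambda\le b\le1/2$. Let $w$ be the value of $w_p$ on its tangent planes, and let $W=w+30b^2$. At each point where $w\le1/2$ we have, in the induced metric,
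$$
\frac{|\nabla w|^2}{W}\le18w
\qquad\text{and}\qquad
\Delta\log W\ge\frac{\lambda^2}{150\,b^2}.
$$
\end{proposition}

\begin{proof}
Let $x$ be the position vector, $N$ the unit normal, and $A=-dN$ the shape operator. Put $u=\pair xp$ and $\nu=\pair Np$. Then $p=-ux+\nabla u+\nu N$, so
$$
w=s+y,\qquad \nu^2=1+s-y,\qquad\text{where } s=u^2,\ \ y=|\nabla u|^2.
$$
In particular $1/2\le\nu^2\le2$. The structure equations of the surface give
$$
\nabla^2u=u\operatorname{Id}+\nu A,\qquad\nabla\nu=-A\nabla u
$$
(compare \cite[Section 2]{seppi}). Also $\operatorname{tr}A=0$ and $A^2=\lambda^2\operatorname{Id}$, and $\operatorname{div}A=0$ by the Codazzi equation. Therefore
\begin{align*}
\nabla w&=4u\nabla u+2\nu A\nabla u,\\
\Delta w&=8s+(4-2\lambda^2)y+4\nu^2\lambda^2\ \ge\ 8s+3y+2\lambda^2.
\end{align*}
Using $(\xi+\eta)^2\le\frac98\xi^2+9\eta^2$, we get
$$
|\nabla w|^2\le y\,\big(4|u|+2|\nu|\lambda\big)^2\le 18sy+72b^2y.
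$$
The right side is at most $18wW$, which is the first claim.

Since $(s+y)(8s+3y)\ge20sy$, we also have
$$
W\Delta w\ge20sy+90b^2y\ge\tfrac{10}{9}|\nabla w|^2.
$$
It follows that
$$
\Delta\log W=\frac{\Delta w}{W}-\frac{|\nabla w|^2}{W^2}\ge\frac{\Delta w}{10W}\ge\frac1{10}\cdot\frac{3w+2\lambda^2}{w+30b^2}\ge\frac{\lambda^2}{150\,b^2},
$$
where the last step uses $\lambda\le b$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-upper}}
The geodesic planes which cover leaves of $\HH_h$ form a locally finite $\Gamma$-invariant family. Consider their functions $w_p$. On a compact subset of $\G_2(\Ho)$ only finitely many of them take a value below $1$, and no two vanish at the same point. As $\Gamma$ is cocompact, there is $\delta\in(0,1/6)$ for which the sets $\{w_p<3\delta\}$ are pairwise disjoint.

Let $w$ equal $w_p$ on each of these sets, and $3\delta$ elsewhere. Then $w$ descends to a continuous function on $\G_2(\M)$ which vanishes on $\HH_h$. We set $Z_h=\{w\ge\delta\}$.

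Given $\Sigma\in\Su_\epsilon$, pull $w$ back to $S$, and put $X=f^{-1}(Z_h)$. Choose a smooth $\chi\from\R\to[0,1]$ which equals $1$ on $(-\infty,\delta]$, equals $0$ on $[2\delta,\infty)$, and has $|\chi'|\le2/\delta$. Proposition \ref{prop-log} applies on the open set $\{w<3\delta\}$, which contains the support of $\chi(w)$. Integrating by parts,
$$
\int_{S\setminus X}\frac{\lambda^2}{150\,b^2}\,d\sigma
\le\int_S\chi(w)\,\Delta\log W\,d\sigma
=-\int_S\chi'(w)\frac{|\nabla w|^2}{W}\,d\sigma
\le72\int_Xd\sigma .
$$
On $X$ we use $\lambda\le b$. Adding the two estimates bounds $\int_S\lambda^2\,d\sigma$ by a universal multiple of $\epsilon^2\int_Xd\sigma$. Finally, \eqref{eq-metrics} gives
$$
\int_Xd\sigma\le|X|=\mu(\Sigma)(Z_h)\,|S|\le2\,\mu(\Sigma)(Z_h)\Area(\Sigma),
$$
and the lemma follows. \qed

\section{The proof of Theorem \ref{thm-top}}\label{sec-top}

\subsection{From geometry to combinatorial data}\label{subsec-data}
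Fix a compact set $D\subset\Ho$ with $\Gamma D=\Ho$, and let $D'$ be its closed 1-neighbourhood. The set $F=\{\gamma\in\Gamma:\gamma D'\cap D'\ne\emptyset\}$ is finite. Fix $r\in(0,1/10)$ less than a tenth of the injectivity radius of $\M$. For each $\epsilon$ and each $\Sigma\in\Su_\epsilon$, of genus $g$ say, we make the following choices once and for all.

Take a maximal $r$-separated set $V$ in $(S,\rho)$ and its Delaunay triangulation, adding diagonals to any cell which is not a triangle (compare \cite[Lemma 2.1]{km}). The triangles are geodesic and have diameter at most $2r$. The balls of radius $r/2$ about the vertices are embedded and disjoint, and the balls of radius $r$ cover $S$. So the vertex degrees are at most $C$, and
$$
g/C\le|V|\le Cg.
$$

For $v\in V$, let $B_v\subset S$ be the embedded ball of radius $3r$ about $v$. Choose a lift $f_v\from B_v\to\Ho$ of $f$ with $f_v(v)\in D$. Then $f_v(B_v)\subset D'$. Let $N_v\from B_v\to\R^{3,1}$ be the unit normal to $f_v$ given by the orientations. On tangent vectors based in $D'$, the Euclidean norm is comparable to the hyperbolic one. Since $-dN_v$ is the shape operator, Theorem \ref{thm-seppi} gives
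\begin{equation}\label{eq-normal}
\|N_v(x)\|\le C,\qquad\|N_v(x)-N_v(v)\|\le C\epsilon\qquad(x\in B_v).
\end{equation}

\begin{definition}
The label $\psi(v)$ of a vertex $v$ is a point of $\Z^4$ nearest to $N_v(v)/\epsilon$.
\end{definition}

All labels lie in a fixed set of at most $C\epsilon^{-4}$ points. For a directed edge $e$ from $v$ to $v'$, there is a unique $\gamma_e\in F$ with $f_v=\gamma_ef_{v'}$ near $e$. Then $N_v(v')=\gamma_eN_{v'}(v')$, and \eqref{eq-normal} yields
$$
\|\psi(v)-\gamma_e\psi(v')\|\le C_3
$$
for some $C_3=C_3(\M)$. Call $a,a'\in\Z^4$ \emph{adjacent} if $\|a-\gamma a'\|\le C_3$ and $\|a'-\gamma'a\|\le C_3$ for some $\gamma,\gamma'\in F$. Then:
\begin{itemize}
\item the two ends of any edge have adjacent labels;
\item each point of $\Z^4$ is adjacent to at most $C$ points.
\end{itemize}
The bound in the second statement does not depend on $\epsilon$.

\begin{definition}
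Let $n_a$ be the number of vertices with label $a$, and put
$$
I(v)=\log\frac{|V|}{n_{\psi(v)}}\ge0.
$$
For each triangle $t$, let $I(t)$ be the value of $I$ at one chosen vertex of $t$. The entropy of $\Sigma$ is
$$
\En(\Sigma)=\frac1{|S|}\sum_t|t|\,I(t).
$$
\end{definition}

\subsection{The two lemmas}
The first lemma says that few surfaces have large entropy. The second says that labels occurring away from $\HH_h$ are rare.

\begin{lemma}\label{lem-count}
There is $C_4=C_4(\M)$ such that, for all small $\epsilon$ and all $\kappa\ge0$, the number of $\Sigma\in\Su_\epsilon$ of genus $g$ with $\En(\Sigma)\ge\kappa$ is at most
$$
\epsilon^{-4}\,(C_4g)^{2g}\exp\big(-(2g-2)\kappa\big).
$$
\end{lemma}

\begin{lemma}\label{lem-rare}
There is $C_5=C_5(\M)$ with the following property. For every $h>0$ and every open set $U\supset\HH_h$ there is $\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$ and $\Sigma\in\Su_\epsilon$, each triangle $t$ with $f(t)\not\subset U$ has $I(t)\ge\log(h/C_5)$.
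\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-top}]
A totally geodesic surface gives a class which lies in every $\Su_\epsilon$. By Proposition \ref{prop-covers}, $|\Su^\Top_\epsilon(g)|\ge(\beta g)^{2g}$ for large $g$, with $\beta$ independent of $\epsilon$. Fix $\kappa>0$ so that $\beta':=C_4\exp(-\kappa)<\beta$.

Sum the bound of Lemma \ref{lem-count} over all genera up to $g$. For $g\ge1/\beta'$, at most $g\,\epsilon^{-4}\exp(2\kappa)(\beta'g)^{2g}$ elements of $\Su^\Top_\epsilon(g)$ have entropy at least $\kappa$. So for each fixed $\epsilon$, the proportion with $\En(\Sigma)<\kappa$ tends to $1$.

Let $h>C_5$, let $U$ be an open neighbourhood of $\HH_h$, and let $\epsilon<\epsilon_0$. If $\En(\Sigma)<\kappa$, then Lemma \ref{lem-rare} and Markov's inequality give
$$
\mu(\Sigma)(\overline U)\ge1-\frac{\kappa}{\log(h/C_5)}.
$$
This bound passes to the weak limits, and so holds for $\mu^\Top(\overline U)$. Since $\HH_h$ is closed, shrinking $U$ gives the same bound for $\mu^\Top(\HH_h)$. This proves \eqref{eq-tail}, and \eqref{eq-liouville} then shows that $\mu^\Top_{\mathcal L}=0$.
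\end{proof}

\section{Counting surfaces of large entropy}\label{sec-count}

In this section we prove Lemma \ref{lem-count}. Let $\Sigma\in\Su_\epsilon$ have genus $g$. Implied constants depend only on $\M$.

\subsection{The weight of the distinguished edges}
We first show that $I$ varies boundedly on average.

\begin{proposition}\label{prop-var}
The sum of $|I(v)-I(v')|$ over all edges $vv'$ is at most $Cg$.
\end{proposition}

\begin{proof}
Since $|\log x|\le x+1/x$, the sum is at most the sum of $n_{\psi(v)}/n_{\psi(v')}$ over all directed edges. The number of edges directed from label $a$ to label $a'$ is at most $Cn_{a'}$, and is zero unless $a$ and $a'$ are adjacent. So each adjacent pair $(a,a')$ contributes at most $Cn_a$. The total is at most $C\sum_an_a=C|V|$.
\end{proof}

We use a tree--cotree decomposition \cite{eppstein}. Let $\tau$ be a spanning tree of the triangulation. As $S\setminus\tau$ is connected, there is a set $\tau^*$ of edges outside $\tau$ whose duals form a spanning tree of the dual graph. By Euler's formula, the remaining edges form a set $E$ with $2g$ elements. The complement of the graph $\tau\cup E$ consists of triangles glued in the pattern of a tree, so it is an open disk. Hence $\pi_1(\tau\cup E)\to\pi_1(S)$ is onto.

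Choose a root for $\tau$ and direct its edges away from the root. Direct the other edges arbitrarily. For each edge $e$, let $I(e)$ be the value of $I$ at its terminal vertex.

\begin{proposition}\label{prop-weight}
We have $\sum_{e\in E}I(e)\ge(2g-2)\,\En(\Sigma)-Cg$.
\end{proposition}

\begin{proof}
The values of $I$ on a triangle, its sides and its vertices differ by at most the sum of $|I(v)-I(v')|$ over the three sides. By Proposition \ref{prop-var}, these errors add up to $O(g)$ over all triangles. We apply this three times.

First, each edge lies in two triangles and each triangle has three sides. So
$$
\sum_eI(e)=\frac32\sum_tI(t)+O(g).
$$
Second, distinct edges of $\tau$ have distinct terminal vertices. Likewise, rooting the dual tree assigns distinct incident triangles to the edges of $\tau^*$. Since $I\ge0$,
$$
\sum_{e\in\tau}I(e)\le\sum_vI(v),\qquad\sum_{e\in\tau^*}I(e)\le\sum_tI(t)+O(g).
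$$
Third, $|t|$ equals $\pi$ minus the sum of the angles of $t$, and the angles at each vertex add up to $2\pi$. So
$$
\sum_t|t|\,I(t)=\pi\sum_tI(t)-2\pi\sum_vI(v)+O(g).
$$
Together these give
$$
\sum_{e\in E}I(e)\ge\frac12\sum_tI(t)-\sum_vI(v)-O(g)=\frac{|S|}{2\pi}\,\En(\Sigma)-O(g),
$$
and $|S|=4\pi(g-1)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-count}}
Multiply the elements $\gamma_e$ along a closed edge path based at the root. By continuation of the lifts $f_v$, the product is the image of that loop under $f_*$, up to one fixed conjugation. Since $\pi_1(\tau\cup E)\to\pi_1(S)$ is onto, $\Sigma$ is determined by the abstract directed graph $\tau\cup E$ and the elements $\gamma_e$ on its edges.

Order the children of each vertex of $\tau$. This makes $\tau$ a rooted plane tree, and gives a depth-first ordering of $V$. List $E$ as $e_1,\dots,e_{2g}$ so that the initial vertices are in nondecreasing order. We record the following data, which determine $\Sigma$.
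\begin{enumerate}
\item The rooted plane tree $\tau$ and the elements $\gamma_e\in F$ on its edges. There are at most $4^n$ rooted plane trees with $n$ vertices, and $n\le Cg$. So there are at most $C^g$ choices.
\item The labels of the vertices. The root has at most $C\epsilon^{-4}$ possible labels, and every other label is adjacent to that of the parent. So there are at most $\epsilon^{-4}C^g$ choices.
\item For each $i$, the initial vertex of $e_i$, the element $\gamma_{e_i}$, and the label $a_i$ of the terminal vertex of $e_i$. There are at most $2^{|V|+2g}$ nondecreasing sequences of initial vertices, and $a_i$ is adjacent to a label already known. So there are at most $C^g$ choices.
\item The terminal vertices of the $e_i$. There are at most $n_{a_1}\cdots n_{a_{2g}}$ choices.
\end{enumerate}
The product in (4) is determined by the data in (1)--(3). If those data come from a surface with $\En(\Sigma)\ge\kappa$, then Proposition \ref{prop-weight} gives
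$$
n_{a_1}\cdots n_{a_{2g}}=|V|^{2g}\exp\Big(-\sum_{e\in E}I(e)\Big)\le(Cg)^{2g}\exp\big(-(2g-2)\kappa\big).
$$
Multiplying by the number $\epsilon^{-4}C^g$ of choices in (1)--(3) proves the lemma. \qed

\section{Proof of Lemma \ref{lem-rare}}\label{sec-freq}

We specify $C_5$ below. Suppose the conclusion fails for some $h$ and $U$. Then there are $\epsilon_k\to0$, surfaces $f_k\from S_k\to\M$ representing classes $\Sigma_k\in\Su_{\epsilon_k}$, and triangles $t_k\subset S_k$, such that
$$
f_k(t_k)\not\subset U\qquad\text{and}\qquad I(t_k)<\log(h/C_5).
$$
Let $v_k$ be the chosen vertex of $t_k$. The proportion of vertices of $S_k$ with the same label as $v_k$ exceeds $C_5/h$. Let $X_k$ be the union of the balls $B_v$ about these vertices; it contains $t_k$. The balls of radius $r/2$ about the vertices are disjoint, and $|V|\ge|S_k|/C$. Hence
$$
m_{S_k}(X_k)\ge c_6C_5/h
$$
for some $c_6=c_6(\M)>0$.

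Pass to a subsequence along which $\mu(\Sigma_k)$ converges to a measure $\mu$, and $N_{v_k}(v_k)$ converges to a unit spacelike vector $p$. Let $P\subset\G_2(\M)$ be the projection of the set of tangent planes to $p^\perp\cap\Ho$ at points of $D'$. The set $P$ is compact and lies in a single leaf $Y$. Its area in $Y$ is at most a constant $C_7$ depending only on the diameter of $D'$. We take $C_5=C_7/c_6$.

If $v$ has the same label as $v_k$ and $x\in B_v$, then $f_v(x)\in D'$, and \eqref{eq-normal} gives
$$
\|N_v(x)-N_{v_k}(v_k)\|\le C\epsilon_k.
$$
So every neighbourhood of $P$ contains $f_k(X_k)$ for large $k$. It follows that $\mu(P)\ge c_6C_5/h=C_7/h$.

Now apply Proposition \ref{prop-ratner} to $\mu$. The Liouville measure and the leaves other than $Y$ give no mass to $P$. Thus $Y$ is compact, and
$$
\frac{C_7}{h}\le\mu(P)\le m_Y(P)\le\frac{C_7}{\Area(Y)}.
$$
Hence $P\subset Y\subset\HH_h\subset U$. But then $f_k(t_k)\subset f_k(X_k)\subset U$ for large $k$, which is a contradiction. \qed

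\end{document}
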